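\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\ZZ{{\mathbb Z}}
\def\PP{{\textbf P}}
\def\OO{{\mathcal O}}
\def\cI{\mathcal{I}}
\def\cC{\mathcal{C}}
\def\mm{\mathfrak{m}}
\def\cc{\mathfrak{c}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem*{introtheorem}{Theorem}
\newtheorem*{introcorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Du Val singularities and the Minimal Resolution Conjecture]
{Du Val singularities and the Minimal Resolution Conjecture for points on canonical curves}
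\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{\bf Introduction}

The graded Betti numbers of a large general set of points on a projective variety are expected to be as small as the variety allows. This is the Minimal Resolution Conjecture (MRC), stated by Lorenzini \cite{Lo} for projective space and by Musta\c{t}\v{a} \cite{Mu} in general. Farkas, Musta\c{t}\v{a} and Popa \cite{FMP} proved it for all smooth canonical curves. In this paper we decide it for all integral canonical curves, with arbitrary singularities and in every characteristic. The answer depends only on the singularities of the curve, and it is governed by the rational double points of surfaces.

By a \emph{canonical curve} we mean an integral Gorenstein curve $C\subseteq\PP^{g-1}$ of arithmetic genus $g$, embedded by $|\omega_C|$. Let $P_C$ be its Hilbert polynomial and let $\Gamma\subset C$ be a general set of $\gamma$ points, where $P_C(r-1)\le\gamma<P_C(r)$ and $r>{\rm reg}(C)$. The Betti diagrams of $\Gamma$ and $C$ differ only in rows $r-1$ and $r$. One says that $C$ \emph{satisfies MRC} if
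$$b_{i+1,r-1}(\Gamma)\cdot b_{i,r}(\Gamma)=0$$
for all $i$ and all such $\gamma$. These equations determine the two rows.

In projective space the conjecture is true when the number of points is very large \cite{HS}, and false in general \cite{EPSW}. For curves, Beauville \cite{Be} deduced from \cite{FMP} the case of a general line bundle of degree $2g$ on a smooth nonhyperelliptic curve. After work of Aprodu, Farkas and Ortega \cite{AFO}, Farkas and Larson \cite{FL} proved it, in any characteristic, for general Brill--Noether curves of positive genus and degree at least $2n$ in $\PP^n$. These theorems on curves all concern smooth curves. Since MRC is an open condition, they do not tell us which degenerate curves retain it.

We say that a point $q\in C$ \emph{lies on a Du Val surface} if $\widehat{\OO}_{C,q}$ is a quotient of the complete local ring of a rational double point. Our main result is the following.

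\begin{introtheorem}
A canonical curve satisfies MRC if and only if each of its singular points lies on a Du Val surface.
\end{introtheorem}

The condition holds for every planar singularity, and so the theorem contains that of \cite{FMP}. It holds for every integral hyperplane section of a $K3$ surface with rational double points. It fails for the canonical curve of genus $5$ parametrized by $(1:t^5:t^6:t^7:t^8)$, and also for some curves that are local complete intersections.

We now describe the proof, which gives more precise statements. Let $Q$ be the dual of the kernel of the evaluation map $H^0(\omega_C)\otimes\OO_C\to\omega_C$. By \cite{FMP}, MRC holds exactly when each of the sets
$$\Theta_{\wedge^iQ}=\{\xi\in\Pic^{g-2i-1}(C)\mid H^0(\wedge^iQ\otimes\xi)\neq0\}$$
is a proper subset of the Picard variety. For a smooth curve, \cite{FMP} identifies this set with the difference variety $C_{g-i-1}-C_i$, as Lazarsfeld had conjectured. On a singular curve we define $C_a-C_b$ to be the set of line bundles of degree $a-b$ with a nonzero rational section whose scheme of poles has length at most $b$. With this definition the identification holds for all Gorenstein singularities, smoothable or not.

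\begin{introtheorem}
For every integral projective Gorenstein curve $C$ of genus $g\ge2$ and every $0\le i\le g-1$, there is an equality of sets $\Theta_{\wedge^iQ}=C_{g-i-1}-C_i$.
\end{introtheorem}

What changes on a singular curve is that $C_a-C_b$ can have dimension greater than $a+b$. To say when, let $\kappa(C)$ be the least $m$ such that, for some $q\in C$, the ring $\OO_{C,q}/\mm_q^m$ is not a quotient of the local ring of a rational double point. If there is no such $m$, put $\kappa(C)=\infty$.

\begin{introtheorem}
The invariant $\kappa=\kappa(C)$ is one of $2,3,4,6,\infty$, and it is infinite exactly when all points of $C$ lie on Du Val surfaces. We have $C_{g-i-1}-C_i=\Pic^{g-2i-1}(C)$ if and only if
$$\kappa\le i\le g-1-\kappa .$$
This range is nonempty whenever $\kappa$ is finite.
\end{introtheorem}

The two results together give the main theorem. They also exhibit the failure in the Betti diagram, for arbitrarily large sets of points.

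\begin{introcorollary}
Let $\Gamma$ be a general set of $P_C(r)-2i$ points on a canonical curve, where $r>{\rm reg}(C)$ and $1\le i\le g-1$. Then $b_{i+1,r-1}(\Gamma)=b_{i,r}(\Gamma)$, and this number is nonzero if and only if $\kappa\le i\le g-1-\kappa$.
\end{introcorollary}

We do not compute these Betti numbers when they are nonzero.

Our proof of the second theorem takes as input the result of \cite{FMP} in characteristic zero. It extends the observation in \cite[Proposition 3.10]{FMP} that the failure of MRC occurs in pure codimension one. For a local complete intersection we work on a versal family over $\ZZ$, where the codimension one points correspond only to nodal curves in characteristic zero and generic curves in characteristic $p$. Both can be treated directly. Any other Gorenstein curve has $\kappa=2$, and then the difference varieties are so large that only the base point free pencil trick is needed.

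For the third theorem we compare the dimension of the Hilbert scheme of $m$ points of $C$ with $m$. At a point lying on no Du Val surface, we find a family of subschemes of length $\kappa$ and dimension $\kappa+1$. In embedding dimension three this family comes from the weights $(1,1,1)$, $(2,1,1)$, $(3,2,1)$, familiar from Reid's treatment of Du Val singularities \cite{Re}. In the other direction, subschemes of length $m$ supported at a rational double point depend on at most $m$ parameters. In characteristic zero this bound follows from the theory of quiver varieties (see \cite{Na}, \cite{CGGS}). We obtain it in all characteristics by applying the dimension count of Lusztig \cite{Lu} and Nakajima \cite{Na} to the almost split sequences of Auslander and Reiten.

Section 1 sets up difference varieties on Gorenstein curves. Section 2 determines when they fill the Picard variety and gives the counterexamples. Section 3 identifies them with $\Theta_{\wedge^iQ}$ and proves the main theorem. The bound for rational double points is proved in Section 4, which is independent of the other sections.

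\section{\bf MRC and difference varieties on Gorenstein curves}

\subsection*{\bf Notations and conventions}
The ground field $k$ is algebraically closed, of any characteristic. Throughout, $C$ is an integral projective Gorenstein curve of arithmetic genus $g\ge2$, with smooth locus $C_{\rm sm}$. The variety $\Pic^d(C)$ of line bundles of degree $d$ is irreducible of dimension $g$. The line bundle $\omega=\omega_C$ is globally generated, and it is very ample unless $C$ is a double cover of $\PP^1$ (see \cite{Ro}, \cite{KM}). We define $M$ by
$$0\longrightarrow M\longrightarrow H^0(\omega)\otimes\OO_C\longrightarrow\omega\longrightarrow0$$
and put $Q=Q_C=M^*$. Thus $Q$ has rank $g-1$ and determinant $\omega$.

A \emph{Du Val ring} is the complete local ring of a rational double point over $k$.

\subsection*{\bf The vector bundle formulation}
Let $0\le i\le g-1$, let $\xi\in\Pic^{g-2i-1}(C)$ and set $\eta=\omega\otimes\xi^{-1}$. Then $\chi(\eta)=2i$ and $\chi(\wedge^iQ\otimes\xi)=0$. By Serre duality,
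\begin{equation}\label{duality}
h^0(\wedge^iQ\otimes\xi)=h^0(\wedge^iM\otimes\eta)=h^0(\wedge^{g-1-i}Q\otimes\xi^{-1}).
\end{equation}
We say that $\wedge^iQ$ \emph{has a theta divisor} if $\Theta_{\wedge^iQ}\neq\Pic^{g-2i-1}(C)$. We need two results from \cite{FMP}. The first is proved there for integral curves.

\begin{proposition}[{\cite[Proposition 1.6, Corollary 1.8]{FMP}}]\label{criterion}
For a canonical curve $C$, and $\Gamma$ and $r$ as in the Introduction,
$$b_{i+1,r-1}(\Gamma)=h^0(\wedge^iM\otimes\omega^r(-\Gamma)),\qquad
b_{i,r}(\Gamma)=h^1(\wedge^iM\otimes\omega^r(-\Gamma)).$$
The curve satisfies MRC if and only if every $\wedge^iQ$ has a theta divisor.
\end{proposition}

\begin{theorem}[{\cite[Theorem 3.1, Proposition 3.6, Remark 3.9]{FMP}}]\label{smooth}
If $C$ is smooth and ${\rm char}(k)=0$, then $\Theta_{\wedge^iQ}=C_{g-i-1}-C_i$ as sets for $0\le i\le g-1$. In particular $\wedge^iQ$ has a theta divisor.
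\end{theorem}

\subsection*{\bf Difference varieties}
Let $D$ be a Cartier divisor on $C$. Its \emph{scheme of poles} is defined by the ideal $\OO_C\cap\OO_C(D)$. If $\phi$ is a local equation of $D$, this is the ideal of regular functions $f$ such that $f\phi$ is regular. We write $\ell(D)$ for the length of this scheme. Twisting its ideal by $\OO_C(-D)$ and comparing Euler characteristics gives
\begin{equation}\label{zeros}
\ell(-D)=\ell(D)+\deg D .
\end{equation}

\begin{definition}
For $a,b\ge0$ we set
$$C_a-C_b=\{\OO_C(D)\mid \deg D=a-b,\ \ell(D)\le b\}\subseteq\Pic^{a-b}(C).$$
\end{definition}

For a smooth curve this is the usual difference variety. By (\ref{zeros}), the map $\xi\mapsto\xi^{-1}$ exchanges $C_a-C_b$ and $C_b-C_a$. It is also clear that
\begin{equation}\label{add}
(C_a-C_b)+C_{\rm sm}\subseteq C_{a+1}-C_b,\qquad
(C_a-C_b)-C_{\rm sm}\subseteq C_a-C_{b+1}.
\end{equation}

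A homomorphism from an ideal sheaf $\cI_Z$ to $\xi$ is a rational section of $\xi$ with scheme of poles contained in $Z$. Since $Z$ can be enlarged by smooth points, duality gives, for $\xi$ of degree $a-b$,
\begin{equation}\label{hilb}
\xi\in C_a-C_b\iff H^1(\cI_Z\otimes\omega\otimes\xi^{-1})\ne0\ \text{ for some } Z\in\Hilb^b(C).
\end{equation}
The Hilbert scheme is projective, so semicontinuity shows that $C_a-C_b$ is closed. For the same reason, in a projective flat family of such curves the difference varieties form a closed subset of the relative Picard scheme.

\begin{lemma}\label{grow}
If $Y\subsetneq\Pic^d(C)$ is closed and irreducible, then $Y+C_{\rm sm}$ and $Y-C_{\rm sm}$ have dimension greater than $\dim Y$.
\end{lemma}

\begin{proof}
The closure of $Y+C_{\rm sm}$ is irreducible and contains every translate $Y+q$ with $q\in C_{\rm sm}$. If it has dimension $\dim Y$, these translates coincide. Then $Y$ is invariant under differences of smooth points. These generate $\Pic^0(C)$, a contradiction. The other case is the same.
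\end{proof}

\begin{proposition}\label{upper}
We have $\dim(C_a-C_b)\le a+\dim\Hilb^b(C)$.
\end{proposition}

\begin{proof}
Assume $a\le g-1$, as otherwise there is nothing to prove. Fix $Z\in\Hilb^b(C)$, and let $W_a\subseteq\Pic^{a-b}(C)$ be the closed set where $\Hom(\cI_Z,\xi)\neq0$. It suffices to show that $\dim W_a\le a$.

For $a=g-1$ the sheaf in (\ref{hilb}) has Euler characteristic zero. Start from a twist of $\cI_Z$ with $H^1=0$, and subtract general smooth points until no sections are left. This produces a twist with no cohomology, so $\dim W_{g-1}\le g-1$. Since $W_a+C_{\rm sm}\subseteq W_{a+1}$, we conclude by Lemma \ref{grow} and descending induction.
\end{proof}

One inclusion between the two loci that interest us follows from the construction of syzygies due to Green and Lazarsfeld \cite{GL}.

\begin{proposition}\label{inclusion}
For $0\le i\le g-1$ we have $C_{g-i-1}-C_i\subseteq\Theta_{\wedge^iQ}$. Equality holds for $i=0,1,g-2,g-1$.
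\end{proposition}

\begin{proof}
Let $\xi\in C_{g-i-1}-C_i$ and $\eta=\omega\otimes\xi^{-1}$. By (\ref{hilb}) there is a subscheme $Z$ of length $i$ with $H^1(\cI_Z\otimes\eta)\neq0$, and hence an injection $s:\cI_Z\otimes\eta\to\omega$. As $\chi(\cI_Z\otimes\eta)=i$, this sheaf has $i+1$ independent sections $w_0,\dots,w_i$. The tensor
$$\sum_{j=0}^i(-1)^j\,(sw_0\wedge\dots\wedge\widehat{sw_j}\wedge\dots\wedge sw_i)\otimes w_j\ \in\ \wedge^iH^0(\omega)\otimes H^0(\eta)$$
is nonzero. The Koszul differential kills it, because $(sw_j)w_l=(sw_l)w_j$. It is therefore a section of $\wedge^iM\otimes\eta$, and $\xi\in\Theta_{\wedge^iQ}$ by (\ref{duality}).

Equality is clear for $i=0$. If $i=1$ and $\xi\notin C_{g-2}-C_1$, then (\ref{hilb}) says that $\eta$ is a nonspecial base point free pencil. The kernel $H^0(M\otimes\eta)$ of the multiplication map $H^0(\omega)\otimes H^0(\eta)\to H^0(\omega\otimes\eta)$ is then $H^0(\omega\otimes\eta^{-1})=0$. The last two cases follow from (\ref{duality}) on replacing $\xi$ by $\xi^{-1}$.
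\end{proof}

\section{\bf Large difference varieties and counterexamples to MRC}

For $q\in C$, let $\kappa(q)$ be the least $m$ such that $\OO_{C,q}/\mm_q^m$ is not a quotient of a Du Val ring, or $\infty$ if there is none. Thus $\kappa(C)=\min_q\kappa(q)$. In this section we prove:

\begin{theorem}\label{range}
Let $\kappa=\kappa(C)$ and $0\le i\le g-1$. Then $C_{g-i-1}-C_i$ equals $\Pic^{g-2i-1}(C)$ if and only if $\kappa\le i\le g-1-\kappa$. If $\kappa$ is finite, then $g\ge2\kappa+1$.
\end{theorem}

We will use Theorem \ref{punctual}, proved in Section 4: the ideals of colength $m$ in a Du Val ring form a scheme of dimension at most $m$.

\subsection*{\bf Review of rational double points}
Let $\mm$ be the maximal ideal of $k[[x,y,z]]$. For $f\in\mm^2$, write $f_2$ for the quadratic part of $f$, and $\bar f_3$ for the cubic part of $f(0,y,z)$. We call $f$ \emph{admissible} if, in some system of coordinates, one of the following holds. Zero counts both as a square and as a cube.
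\begin{itemize}
\item[(A)] $f_2$ is not a square.
\item[(D)] $f_2=x^2$ and $\bar f_3$ is not a cube.
\item[(E)] $f_2=x^2$, $\bar f_3$ is a nonzero multiple of $y^3$, the monomial $z^4$ does not occur in $f$, and at least one of $xz^2$, $yz^3$, $z^5$ does.
\end{itemize}
These conditions depend only on $f$ modulo $\mm^6$. In every characteristic, an admissible $f$ with an isolated singularity defines a rational double point (\cite[\S24]{Li}; see also \cite{Ar}).

\subsection*{\bf The local classification}
Given weights for $x,y,z$, we say that a power series or an ideal has \emph{weight at least $w$} if every monomial occurring in it does.

\begin{proposition}\label{local}
Suppose that $q\in C$ does not lie on a Du Val surface. Then $\kappa=\kappa(q)$ is finite, and one of the following holds.
\begin{itemize}
\item[(i)] $\kappa=2$, and the embedding dimension at $q$ is at least $4$.
\item[(ii)] $\kappa=3$, $4$ or $6$, and $\widehat\OO_{C,q}\simeq k[[x,y,z]]/I$, where $I$ has weight at least $\kappa$ for the weights $(1,1,1)$, $(2,1,1)$ or $(3,2,1)$ respectively.
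\end{itemize}
In both cases the subschemes of $C$ supported at $q$ and isomorphic to ${\rm Spec}\,k[t]/(t^\kappa)$ form a family of dimension at least $\kappa+1$.
\end{proposition}

\begin{proof}
If the embedding dimension is $e\ge4$, then $\kappa=2$, and the subschemes of length two at $q$ form a $\PP^{e-1}$. Otherwise we embed a neighborhood $C'$ of $q$, smooth away from $q$, in a smooth affine threefold $Y$, and write $\widehat\OO_{C,q}=k[[x,y,z]]/I$.

\smallskip
\emph{Step 1: $I$ has no admissible element.} Suppose that $f\in I$ is admissible. Changing it modulo $\mm^6$, we may take $f$ in the ideal $I_{C'}\subset\OO(Y)$. Choose a finite-dimensional subspace $V\subset\mm_q^6I_{C'}$ which surjects onto $\OO_Y/\mm_o^2$ for all $o\in Y\setminus C'$, and onto the conormal space of $C'$ at all $o\in C'\setminus\{q\}$. For the surface $f+v=0$ to be singular at $o$ imposes four conditions on $v\in V$ in the first case and two in the second. So for general $v$ this surface is smooth away from $q$. It then has a rational double point at $q$ and contains $C'$, contrary to the hypothesis.

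In particular $I\subseteq\mm^2$, since if $I$ contains a coordinate $x$, it contains the admissible element $xy$.

\smallskip
\emph{Step 2: for one of the three systems of weights, $I$ has weight at least their sum $w$.} If $I\subseteq\mm^3$, we take $(1,1,1)$. Otherwise, since (A) fails, we may choose coordinates and $f\in I$ with $f_2=x^2$.

Let $h\in I$, and write $h_2=(\alpha x+\lambda)^2$ with $\lambda$ linear in $y,z$. For every linear form $\mu$ in $y,z$, condition (D) fails for $f+\mu h$, so $\bar f_3+\mu\lambda^2$ is a cube. Cubes form a closed cone. Rescaling $\mu$, we find that $\mu\lambda^2$ is a cube for all $\mu$, whence $\lambda=0$. Therefore $I=kf+I'$ with $I'=I\cap\mm^3$. In the same way, the elements $f+th$ with $t\in k$ show that $\bar h_3$ is a cube for each $h\in I'$.

If $\bar h_3=0$ for all $h\in I$, then $I$ has weight at least $4$ for $(2,1,1)$. Otherwise, adding an element of $I'$ to $f$ and changing $y,z$ linearly, we may assume $\bar f_3=y^3$. A substitution $x\mapsto x+cz^2$, with $c$ a root of a monic quadratic equation, removes $z^4$ from $f$. We now use the weights $(3,2,1)$. The monomials of degree at least $3$ and weight less than $6$ are
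$$z^3,\quad yz^2,\quad y^2z,\quad z^4,\quad xz^2,\quad yz^3,\quad z^5 .$$
As (E) fails for $f$, none of them occurs in $f$. Let $h\in I'$. If $z^3$ occurred in $h$, then $f+z^2h$ would satisfy (E). So it does not, and the cube $\bar h_3$ is a multiple of $y^3$. This excludes $yz^2$ and $y^2z$. If $z^4$ occurred in $h$, then $f+zh$ would satisfy (E). Finally, if one of the last three monomials occurred in $h$, then $f+th$ would satisfy (E) for general $t$. Hence $I$ has weight at least $6$.

\smallskip
\emph{Step 3: $\kappa=w$.} Denote the weights by $(a,b,1)$. For $u\in z^ak[z]/(z^w)$ and $v\in z^bk[z]/(z^w)$, the ideal $(x-u,\,y-v,\,z^w)$ contains $I$. These ideals are distinct and depend on
$$(w-a)+(w-b)=w+1$$
parameters. They have colength $w$ and contain $\mm^w$, so $\kappa\le w$ by Theorem \ref{punctual}.

It remains to find the equation of a rational double point in $I+\mm^{w-1}$. For $w=3$ or $4$ we take $x^2+y^3+z^5$. For $w=6$, the series $f+z^5$ satisfies (E), and we change it modulo $\mm^6$ so that its singularity is isolated.
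\end{proof}

Step 1 shows in particular that smooth points and planar singularities lie on Du Val surfaces. The proposition shows that $\kappa(C)\in\{2,3,4,6,\infty\}$, with $\kappa(C)=\infty$ exactly when all points of $C$ lie on Du Val surfaces.

\subsection*{\bf The dimension of the difference varieties}
We now turn the excess of subschemes into an excess of line bundles.

\begin{lemma}\label{lower}
If $\kappa=\kappa(C)$ is finite, then $\dim(C_a-C_\kappa)\ge a+\kappa+1$ for some $a$ with $0\le a\le\kappa$.
\end{lemma}

\begin{proof}
Choose $q$ with $\kappa(q)=\kappa$; it is a singular point. Let $R=\OO_{C,q}$, with fraction field $K$, normalization $\widetilde R$ and conductor $\cc$. For $\phi\in K^*$ let $D_\phi$ be the Cartier divisor with equation $\phi$ at $q$ and $1$ elsewhere. The map $\phi\mapsto\OO_C(D_\phi)$ identifies $\widetilde R^*/R^*$ with a subgroup of $\Pic^0(C)$ of dimension $\dim_k\widetilde R/R$.

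Since $R$ is Gorenstein, $K/R$ is the injective hull of the residue field. If $R/J\simeq k[t]/(t^\kappa)$, then the submodule of $K/R$ killed by $J$ is free of rank one over $R/J$. Its generators form a variety of dimension $\kappa$, and each has annihilator $J$. By Proposition \ref{local}, there is therefore an irreducible locally closed set $\Phi\subset(R:\mm_q^\kappa)/R$ of dimension at least $2\kappa+1$, all of whose elements have annihilator of colength $\kappa$. Let $\Phi'\subset K$ be its preimage. Then $\ell(D_\phi)=\kappa$ for $\phi\in\Phi'$, and $\Phi'/\cc$ is irreducible of dimension at least $2\kappa+1+\dim_kR/\cc$.

The ring $\widetilde R$ is a semilocal principal ideal domain. The $\widetilde R$-module generated by $\Phi'$ contains $1$, so it equals $\tau^{-1}\widetilde R$ for some $\tau\in\widetilde R$. Put $e=\dim_k\widetilde R/\tau\widetilde R$. By irreducibility, a general $\phi\in\Phi'$ has minimal valuation on all branches at once. Then $\tau\phi\in\widetilde R^*$ and $\deg D_\phi=-e$. By (\ref{zeros}), the integer $a=\kappa-e$ is nonnegative, and $\OO_C(D_\phi)\in C_a-C_\kappa$.

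Multiplication by $\tau$ embeds a dense open subset of $\Phi'/\cc$ in the group $(\widetilde R/\tau\cc)^*$. The surjection from this group to $\widetilde R^*/R^*$ has fibers of dimension $\dim_kR/\tau\cc=\dim_kR/\cc+e$. So the bundles $\OO_C(D_{\tau\phi})$, and hence their translates $\OO_C(D_\phi)$, fill a set of dimension at least $2\kappa+1-e=a+\kappa+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
Suppose first that $i<\kappa$. A subscheme of length $m\le i$ supported at $q$ lies in ${\rm Spec}\,\OO_{C,q}/\mm_q^m$. By Theorem \ref{punctual} such subschemes depend on at most $m$ parameters. Divisors of degree $m$ on $C_{\rm sm}$ depend on $m$ parameters as well. Stratifying by the lengths at the singular points, we get $\dim\Hilb^i(C)\le i$. Proposition \ref{upper} then gives $\dim(C_{g-i-1}-C_i)\le g-1$. By symmetry the same holds if $g-1-i<\kappa$.

Now let $\kappa$ be finite and take $a$ as in Lemma \ref{lower}. Note that $a+\kappa+1\le g$. By (\ref{add}) and Lemma \ref{grow},
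$$\dim(C_{a'}-C_{b'})\ge\min\{g,\,a'+b'+1\}\qquad\text{for }a'\ge a,\ b'\ge\kappa .$$
So the closed set $C_{g-i-1}-C_i$ is the whole Picard variety for $\kappa\le i\le g-1-a$. This includes the asserted range, and it includes $i=\kappa$. The first paragraph now forces $g-1-\kappa\ge\kappa$.
\end{proof}

By Theorem \ref{range} and Propositions \ref{criterion} and \ref{inclusion}, a canonical curve with finite $\kappa$ does not satisfy MRC.

\begin{example}
The semigroup generated by $5,6,7,8$ has gaps $1,2,3,4,9$, so it is symmetric. The rational curve parametrized by $(1:t^5:t^6:t^7:t^8)$ is thus a canonical curve of genus $5$, with $\kappa=2$. Identifying $g-5$ pairs of smooth points gives a Gorenstein curve of genus $g$ with $\kappa=2$. It is not a double cover of $\PP^1$, since it is not locally planar. So MRC fails for some canonical curve of each genus $g\ge5$. For $g\le4$, Theorem \ref{range} gives $\kappa=\infty$.
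\end{example}

\begin{example}
In characteristic other than $2$ and $3$, the ideals
$$(x^3-z^3,\ y^3-z^3),\qquad(x^2-z^4,\ y^4-z^4),\qquad(x^2-z^6,\ y^3-z^6)$$
define reduced complete intersections. By Step 3 above they have $\kappa=3$, $4$ and $6$ respectively. Every canonical curve with one of these singularities violates MRC.
\end{example}

\section{\bf MRC for integral canonical curves}

The aim of this section is to prove the following two theorems.

\begin{theorem}\label{main}
A canonical curve satisfies MRC if and only if each of its singular points lies on a Du Val surface.
\end{theorem}

\begin{theorem}\label{equality}
For every integral projective Gorenstein curve $C$ of genus $g\ge2$ and every $0\le i\le g-1$, we have $\Theta_{\wedge^iQ}=C_{g-i-1}-C_i$ as sets.
\end{theorem}

\subsection*{\bf Nodal curves and generic curves}
We begin with the curves that appear in codimension one. The exact sequences in the next proof are of the kind used in \cite[Remark 1]{Be}.

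\begin{lemma}\label{nodal}
All the bundles $\wedge^iQ$ have theta divisors in each of the following cases:
\begin{itemize}
\item[(a)] $C$ has at most nodes and ${\rm char}(k)=0$;
\item[(b)] $C$ is the geometric generic curve of genus $g$ in characteristic $p>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\nu:\widetilde C\to C$ be the normalization, of genus $h$, and let $q_j,q_j'$ be the points over the $j$-th node, for $1\le j\le\delta$. Put
$$L_l=\omega_{\widetilde C}\Bigl(\sum_{j\le l}(q_j+q_j')\Bigr).$$
Let $V_l\subseteq H^0(L_l)$ be the space of forms having opposite residues at each pair $q_j,q_j'$. It has dimension $h+l$, and it generates $L_l$ when $h+l\ge1$. Let $M_l$ be the kernel of $V_l\otimes\OO\to L_l$. For $l\ge1$ and $h+l\ge2$, the snake lemma gives
$$0\longrightarrow M_{l-1}\longrightarrow M_l\longrightarrow\OO_{\widetilde C}(-q_l-q_l')\longrightarrow0 .$$
Since $M_\delta=\nu^*M$, the bundle $\nu^*Q$ is an iterated extension of line bundles of degree $2$ and of $Q_{\widetilde C}$, which we take to be zero if $h\le1$. Hence $\nu^*\wedge^iQ$ has a filtration with quotients $\wedge^aQ_{\widetilde C}\otimes N$, where $N$ is a line bundle of degree $2(i-a)$.

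Let $\zeta\in\Pic^{h-2i-1}(\widetilde C)$ be general. Twisted by $\zeta$, each quotient has no cohomology. This is Theorem \ref{smooth} when $h\ge2$, and it is clear when $h\le1$. It follows that $\wedge^iQ\otimes\nu_*\zeta$ has no cohomology.

The sheaf $\nu_*\zeta$ is a flat limit of line bundles. Indeed, after choosing trivializations, consider the subsheaf of $\nu_*\zeta(\sum q_j')$ defined by $s(q_j')=t\,s(q_j)$ for all $j$. It is invertible for $t\neq0$ and equals $\nu_*\zeta$ for $t=0$. Semicontinuity finishes the proof.

(b) Having a theta divisor is an open condition, and the moduli space of smooth curves is irreducible in every characteristic \cite{DM}. So one example suffices. As in \cite[Proposition 3.5]{FMP}, take a hyperelliptic curve. There $Q$ is a direct sum of line bundles of degree $2$, and the assertion is clear.
\end{proof}

\subsection*{\bf Versal families}

\begin{lemma}\label{versal}
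Suppose that $C$ has embedding dimension at most $3$ everywhere. Then $C$ is a geometric fiber of a projective flat family $\pi:\cC\to B$ of geometrically integral Gorenstein curves such that:
\begin{itemize}
\item[(i)] $B$ is integral, and smooth of finite type over $\ZZ$;
\item[(ii)] the generic fiber is smooth, and $\pi$ has a section through its smooth locus;
\item[(iii)] the geometric fiber over each point of codimension one of $B$ is as in Lemma \ref{nodal}, up to extension of the ground field.
\end{itemize}
\end{lemma}

\begin{proof}
By Serre's theorem, a Gorenstein ideal of codimension two in a regular local ring is a complete intersection. So $C$ is a local complete intersection. The stack of geometrically integral proper curves that are local complete intersections is algebraic and smooth over $\ZZ$. Moreover, the deformations of such a curve map smoothly onto the deformations of its singularities (see \cite[\S1]{DM} and \cite{St}).

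Take a smooth connected affine chart of this stack through $C$, over which all embedding dimensions are at most $3$. Replace it by a suitable affine open subset $B$ of the smooth locus of its universal curve. We obtain a family with a section, and this section is a relatively ample Cartier divisor.

Let $F$ be an algebraically closed field. We claim that the singular points of fibers have codimension at least $2$ in $\cC_F$, and that those which are not nodes have codimension at least $3$. This can be checked on any versal deformation of each singularity, since two versal deformations agree formally up to smooth factors.

Write the singularity as $f_1=f_2=0$ in a smooth affine threefold $Y$. Choose a finite-dimensional space $U$ of functions on $Y$ which surjects onto $\OO_Y/\mm_o^3$ for all $o\in Y$, and which is large enough that the family
$$\{f_1+u_1=f_2+u_2=0\}\subset Y\times U^2$$
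is versal. Among the members through a fixed point $o$, the linear and quadratic terms of the two equations are arbitrary. The linear terms are dependent in codimension $2$, and both vanish in codimension $6$. When they have rank one, the fiber is a curve on a smooth surface, with arbitrary quadratic term. It has a node unless the discriminant of this term vanishes, which is one more condition. This proves the claim.

So in $B_F$ the singular fibers occur in codimension at least $1$, and those with a singularity other than a node in codimension at least $2$. This gives (ii), and also (iii) at points of characteristic zero. A codimension one point of characteristic $p$ is a generic point of $B\otimes{\mathbb F}_p$. Its fiber is smooth, and is the generic curve because $B$ is a smooth chart.
\end{proof}

\subsection*{\bf Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{equality}]
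Suppose that $C$ has a point of embedding dimension at least $4$, so that $\kappa(C)=2$. For $2\le i\le g-3$, Theorem \ref{range} and Proposition \ref{inclusion} show that both sets are all of $\Pic^{g-2i-1}(C)$. The other values of $i$ are covered by Proposition \ref{inclusion}.

Otherwise take the family of Lemma \ref{versal}, and let $\mathcal J\to B$ be its relative Picard scheme of degree $g-2i-1$. This morphism is smooth with geometrically irreducible fibers. The section provides a Poincar\'e bundle, and the bundles $Q$ on the fibers of $\pi$ are restrictions of a bundle on $\cC$. Let $\mathcal D\subseteq\Theta\subseteq\mathcal J$ be the closed subsets whose geometric fibers are the sets $C_{g-i-1}-C_i$ and $\Theta_{\wedge^iQ}$. We show that $\Theta\subseteq\mathcal D$.

Locally on $\mathcal J$, the cohomology of $\wedge^iQ\otimes\xi$ is computed by a map between free modules of equal rank, and $\Theta$ is the zero set of its determinant. By Theorem \ref{smooth}, $\Theta$ and $\mathcal D$ agree over the generic point of $B$, and $\Theta\neq\mathcal J$. Thus every irreducible component $\Theta'$ of $\Theta$ has codimension one. If $\Theta'$ dominates $B$, then its generic point lies in $\mathcal D$, so $\Theta'\subseteq\mathcal D$. If not, $\Theta'$ is the full preimage of a prime divisor of $B$. On the curve over the generic point of that divisor, $\wedge^iQ$ then has no theta divisor. This contradicts Lemmas \ref{nodal} and \ref{versal}.
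\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{equality} and \ref{range}, the bundle $\wedge^iQ$ fails to have a theta divisor exactly for $\kappa(C)\le i\le g-1-\kappa(C)$, and there is no such $i$ if and only if $\kappa(C)=\infty$. Now apply Propositions \ref{criterion} and \ref{local}.
\end{proof}

The Corollary in the Introduction follows in the same way from the formulas in Proposition \ref{criterion}. Indeed, for $\gamma=P_C(r)-2i$ the line bundle $\omega^r(-\Gamma)$ is general of degree $g-1+2i$, so (\ref{duality}) applies.

\section{\bf A dimension count on Du Val singularities}

Let $A$ be a Du Val ring with maximal ideal $\mm$, and let $\Hilb^m(A)$ be the projective scheme of ideals of colength $m$ in $A$. It remains to prove:

\begin{theorem}\label{punctual}
In every characteristic, $\dim\Hilb^m(A)\le m$.
\end{theorem}

\subsection*{\bf Recap on almost split sequences}
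The following facts are due to Artin and Verdier \cite{AV}, Auslander \cite{Au}, and Auslander and Reiten \cite{AR}, and hold in all characteristics. There are finitely many indecomposable reflexive $A$-modules $N_0=A,N_1,\dots,N_s$. For each $j$ there is an exact sequence
\begin{equation}\label{AR}
0\longrightarrow N_j\longrightarrow\bigoplus_lN_l^{\oplus a_{jl}}\longrightarrow N_j
\end{equation}
whose two maps are respectively left and right almost split in the category of reflexive modules. It is the almost split sequence for $j\ne0$, and the fundamental sequence for $j=0$. The matrix $(a_{jl})$ is the adjacency matrix of an extended Dynkin diagram of type $A$, $D$ or $E$. In particular $a_{jj}=0$, and the symmetric form
$$(v,w)=2\sum_jv_jw_j-\sum_{j,l}a_{jl}v_jw_l$$
on $\ZZ^{s+1}$ is positive semidefinite. We write $\alpha_0,\dots,\alpha_s$ for the standard basis.

Let $N=\bigoplus N_j$ and $\Lambda=\End_A(N)$, with idempotents $e_j$. Denote by $S_j$ and $S_j'$ the corresponding one-dimensional simple right and left modules. Applying $\Hom_A(N,-)$ and $\Hom_A(-,N)$ to (\ref{AR}) gives projective resolutions of $S_j$ and $S_j'$, which are exchanged by $\Hom_\Lambda(-,\Lambda)$. For a right module $T$, the resulting complex
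$$Te_j\longrightarrow\bigoplus_l(Te_l)^{\oplus a_{jl}}\longrightarrow Te_j$$
therefore computes both $\Ext^n_\Lambda(S_j,T)$ and $\Tor_{2-n}^\Lambda(T,S_j')$. In particular $\Ext^1_\Lambda(S_j,S_j)=0$.

\subsection*{\bf The dimension count}
Let $P=e_0\Lambda$. For $v\in\ZZ_{\ge0}^{s+1}$, let $G_v$ be the set of right submodules $U\subseteq P$ with $\dim_k(P/U)e_l=v_l$ for all $l$. These submodules contain $\mm^nP$ for $n=\sum v_l$, so $G_v$ is a closed subset of a Grassmannian.

\begin{lemma}\label{top}
If $U\in G_v$ and $\Hom_\Lambda(S_j,P/U)=0$, then
$$\dim_k\Hom_\Lambda(U,S_j)=\delta_{0j}-(v,\alpha_j).$$
\end{lemma}

\begin{proof}
Put $T=P/U$. The space $\Hom_\Lambda(U,S_j)$ is dual to $U\otimes_\Lambda S_j'$, and we have an exact sequence
$$0\to\Tor_1^\Lambda(T,S_j')\to U\otimes_\Lambda S_j'\to P\otimes_\Lambda S_j'\to T\otimes_\Lambda S_j'\to0 .$$
The term $P\otimes_\Lambda S_j'$ has dimension $\delta_{0j}$. The complex above has Euler characteristic $(v,\alpha_j)$, and $\Tor_2^\Lambda(T,S_j')=\Hom_\Lambda(S_j,T)=0$. The formula follows.
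\end{proof}

The next argument is the usual induction for nilpotent quiver varieties (cf. \cite{Lu}, \cite{Na}).

\begin{proposition}\label{count}
We have $\dim G_v\le d(v):=v_0-\frac12(v,v)$.
\end{proposition}

\begin{proof}
We use induction on $\sum v_l$, the case $v=0$ being clear. For $v\ne0$, the set $G_v$ is covered by the finitely many locally closed subsets
$$G_{v,j,c}=\{U\in G_v\mid\dim_k\Hom_\Lambda(S_j,P/U)=c\},\qquad c\ge1 .$$
For $U\in G_{v,j,c}$, let $U'/U\simeq S_j^{\oplus c}$ be the $S_j$-isotypic part of the socle of $P/U$. The assignment $U\mapsto U'$ is a morphism $G_{v,j,c}\to G_{v'}$, where $v'=v-c\alpha_j$. Since $\Ext^1_\Lambda(S_j,S_j)=0$, we have $\Hom_\Lambda(S_j,P/U')=0$.

Given $U'$, the submodule $U$ is determined by a $c$-dimensional subspace of $\Hom_\Lambda(U',S_j)$. Lemma \ref{top} and the induction hypothesis now give
$$\dim G_{v,j,c}\le d(v')+c\bigl(\delta_{0j}-(v',\alpha_j)-c\bigr)=d(v),$$
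where the last equality uses $(\alpha_j,\alpha_j)=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{punctual}]
As $Pe_0=A$, the assignment $U\mapsto Ue_0$ is a morphism $G_v\to\Hilb^{v_0}(A)$. An ideal $I$ of colength $m$ is the image of $U=IP$. This submodule contains $\mm^mP$, so only finitely many vectors $v$ occur, and each has $v_0=m$. Since $(v,v)\ge0$, Proposition \ref{count} gives $\dim G_v\le m$ for all of them.
\end{proof}

\end{document}
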